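\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\def\rr{\mathbb R}
\def\rn{{\mathbb R^n}}
\def\rs{{\mathbb R^n_*}}
\def\nn{\mathbb N}
\def\sn{{\mathbb S^{n-1}}}
\def\X{\mathbb X}
\def\E{\mathscr E}
\def\F{\mathscr F}
\def\D{\mathscr D}
\def\W{\mathcal W}
\def\A{\mathcal A}
\def\T{\mathcal T}
\def\Cc{C_{\rm c}^\infty}
\def\ve{\varepsilon}
\def\supp{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Pointwise, $\Gamma$- and Mosco Convergence of Nonlocal Besov Type Energies: All Limits and All Kernels}
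\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\in[1,\infty)$, $q\in(0,\infty)$ and $m\in\nn$. We determine all kernel sequences $\{\nu_j\}$ for which the energies $\int\|\Delta_h^mf\|_{L^p}^q\,d\nu_j(h)$ converge, without prescribing the limit and without extracting a subsequence. Pointwise convergence on test functions and $\Gamma$-convergence on all of $L^p(\rn)$ are equivalent to one condition on the kernels. Each nontrivial limit is the sum of a local term, a nonlocal term and a multiple of $\|f\|_{L^p}^q$.

The limit determines the even part of the limiting kernel, with exactly two exceptions. If $p\in2\nn$ and $q\in p\nn$, only the moments of degree $mq$ of the angular measure are determined. If $p=q=2$ and $m\ge2$, the nonlocal kernel is not determined either.

In particular, we characterize the Maz'ya--Shaposhnikova formula for every order $m$, and the Bourgain--Brezis--Mironescu formula along the full sequence for nonradial kernels. We also find the exact additional conditions for Mosco convergence and for pointwise convergence on Besov spaces.
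\end{abstract}

\section{Introduction and main results}

The Bourgain--Brezis--Mironescu (BBM) formula \cite{BBM,Dav} and the Maz'ya--Shaposhnikova (MS) formula \cite{MS} compute two limits of the fractional Sobolev energy. A number of recent papers describe the kernels that can replace the fractional one. Their criteria fix the form of the limit in advance, and for nonradial kernels the BBM criteria hold only up to a subsequence. We remove both restrictions, for differences of any order. The main step is to find out how much of a kernel can be recovered from its energy.

\subsection{Pointwise convergence of nonlocal energies}

Fix $n,m\in\nn$, $p\in[1,\infty)$ and $q\in(0,\infty)$. Elements of $L^p=L^p(\rn)$ are real valued. Put $\rs:=\rn\setminus\{0\}$, $\rho(h):=\min\{|h|,1\}$ and
\[
\Delta_h^mf:=\sum_{k=0}^mb_kf(\cdot+kh),\qquad b_k:=(-1)^{m-k}\binom mk,\qquad
\kappa:=\Big(\sum_{k=0}^m|b_k|^p\Big)^{1/p}.
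\]
Let $\W$ be $W^{m,p}(\rn)$ if $p>1$. If $p=1$, let $\W$ be ${\rm BV}^m(\rn)$, the space of $L^1$ functions whose derivatives of order $m$ are finite measures. For $\xi\in\sn$, let $N_\xi(f)\in[0,\infty]$ be the $L^p$ norm of the distribution $(\xi\cdot\nabla)^mf$, read as its total variation when $p=1$.

\begin{definition}
A \emph{kernel} is a nonnegative Radon measure $\nu$ on $\rs$, for instance $\varphi(h)\,dh$. We write $M(\nu):=\int\rho^{mq}\,d\nu$. A \emph{triple} $\Lambda=(\mu,\nu,a)$ consists of a finite nonnegative measure $\mu$ on $\sn$, a kernel $\nu$ with $M(\nu)<\infty$, and a number $a\ge0$. For $f\in L^p$, set
\begin{gather*}
\E^\nu(f):=\int_\rs\|\Delta_h^mf\|_p^q\,d\nu(h),\qquad
\D^\mu(f):=\int_\sn N_\xi(f)^q\,d\mu(\xi),\\
\F_\Lambda(f):=\D^\mu(f)+\E^\nu(f)+a\kappa^q\|f\|_p^q.
\end{gather*}
Given a sequence of kernels $\{\nu_j\}_{j\in\nn}$, we abbreviate $\E_j:=\E^{\nu_j}$.
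\end{definition}

The BBM formula asserts that $\E_j\to\D^\mu$, and the MS formula that $\E_j\to\kappa^q\|\cdot\|_p^q$. For $m=1$ and $p=q$, necessary and sufficient conditions for the former are due to Davoli, Di Fratta and Pagliari \cite{DDP} ($p=2$), Foghem \cite{Fog} (radial kernels), and Gennaioli and Stefani \cite{GS}. For the latter, see Davoli, Di Fratta, Giorgio and Pinamonti \cite{DDGP1}.

Our starting point is the work of Liu and Zhang \cite{LZ}, who allow all $p$ and $q$. They characterize the MS formula when $m=1$. For every $m$, they show that the BBM formula holds along some subsequence, with some probability measure $\mu$, exactly when some subsequence satisfies
\begin{equation}\label{LZ}
\int_{|h|<1}|h|^{mq}\,d\nu_j\to1\qquad\text{and}\qquad\nu_j(\{|h|\ge\delta\})\to0\quad\text{for all }\delta>0.
\end{equation}
They also show that the subsequence is not needed for radial kernels, but is needed in general.

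\subsection{$\Gamma$-Convergence of nonlocal energies}

\begin{definition}
Let $Y\subset L^p$ and $\F:Y\to[0,\infty]$. We say that $\E_j$ \emph{$\Gamma$-converges to $\F$ on $Y$} if, for each $f\in Y$,
\begin{equation}\label{liminf}
\F(f)\le\liminf_{j\to\infty}\E_j(f_j)
\end{equation}
for every sequence $f_j\to f$ in $L^p$, and $\limsup_j\E_j(f_j)\le\F(f)$ for at least one such sequence. If $Y=L^p$ and \eqref{liminf} also holds for weakly convergent sequences, we speak of \emph{Mosco convergence}.
\end{definition}

In \cite{LZ} the criteria above are shown to govern $\Gamma$-convergence on $\W$ as well. Limits of the form $\D^\mu+\E^\nu$ appear along subsequences in \cite{GS}, for $m=1$ and $p=q$, and sharp conditions for nonlocal limits are left open there. Very recently, Davoli, Di Fratta, Giorgio and Pinamonti \cite{DDGP2} found such conditions for $m=1$, $q\ge1$ and the limit kernel $|h|^{-n-sq}\,dh$. They treat both $\Gamma$-convergence on $L^p$ and pointwise convergence on $B^s_{p,q}$. They also characterize the MS formula on Besov spaces for $m=1$ and $q=p$. These are all instances of one problem:
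\begin{center}
\begin{minipage}{13cm}
\emph{For which kernels does the whole sequence $\{\E_j\}$ have a limit, and what does this limit remember about the kernels?}
\end{minipage}
\end{center}

\subsection{Main results}

The answer depends on the arithmetic of the exponents.

\begin{definition}
We call $(m,p,q)$ \emph{generic} if $p\notin2\nn$ or $q/p\notin\nn$, \emph{exceptional} if $p=q=2$ and $m\ge2$, and \emph{polynomial} in the remaining cases.
\begin{enumerate}[(i)]
\item In the generic case, $\A$ is the space of even continuous functions on $\sn$. Otherwise, $\A$ is the space of homogeneous polynomials of degree $mq$, restricted to $\sn$. In all cases $1\in\A$.
\item In the generic and polynomial cases, $\T$ is the space of even $\psi\in C(\rs)$ that have a finite limit $\psi(\infty)$ at infinity and satisfy $t^{-mq}\psi(t\xi)\to\psi_0(\xi)$ uniformly on $\sn$ as $t\to0_+$, for some $\psi_0\in\A$. In the exceptional case, $\T$ consists only of the functions
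\[
\psi(h)=\int_\rn|e^{ih\cdot\theta}-1|^{2m}u(\theta)\,d\theta,\qquad u\in C_{\rm c}(\rn),
\]
which also have these properties.
\end{enumerate}
For $\psi\in\T$ and a triple $\Lambda$, put $\langle\Lambda,\psi\rangle:=\int\psi_0\,d\mu+\int\psi\,d\nu+a\psi(\infty)$.
\end{definition}

\begin{theorem}\label{main}
Let $\{\nu_j\}$ be any sequence of kernels and let $\Cc(\rn)\subset Y\subset L^p$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\limsup_jM(\nu_j)<\infty$, and $\lim_j\int\psi\,d\nu_j$ exists for every $\psi\in\T$.
\item $\lim_j\E_j(f)$ exists and is finite for every $f\in\Cc(\rn)$.
\item $\E_j$ $\Gamma$-converges on $Y$ to a functional that is finite at some $f\ne0$.
\item For some triple $\Lambda$, $\E_j$ converges to $\F_\Lambda$ pointwise on $\W$ and $\Gamma$-converges to $\F_\Lambda$ on $L^p$.
\end{enumerate}
In that case, the triples allowed in {\rm(iv)} are those with $\langle\Lambda,\psi\rangle=\lim_j\int\psi\,d\nu_j$ for all $\psi\in\T$. Every triple arises from a sequence of kernels with densities in $\Cc(\rs)$.
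\end{theorem}

The necessity of (i) rests on the following uniqueness theorem.

\begin{theorem}\label{unique}
For triples $\Lambda=(\mu,\nu,a)$ and $\Lambda'=(\mu',\nu',a')$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\F_\Lambda=\F_{\Lambda'}$ on $\Cc(\rn)$;
\item $\F_\Lambda=\F_{\Lambda'}$ on $L^p$;
\item $\langle\Lambda,\psi\rangle=\langle\Lambda',\psi\rangle$ for all $\psi\in\T$.
\end{enumerate}
They imply
\begin{equation}\label{ends}
a=a'\qquad\text{and}\qquad\int g\,d\mu=\int g\,d\mu'\quad\text{for all }g\in\A.
\end{equation}
In the generic and polynomial cases, they hold if and only if \eqref{ends} holds and $\nu,\nu'$ have the same even part. In the exceptional case, in every dimension, there are two different radial kernels with finite $M$ and the same energy.
\end{theorem}

By these two theorems, convergence to a given $\F_\Lambda$ has the same meaning in the senses (ii), (iii) and (iv) of Theorem \ref{main}. We denote it by $\E_j\to\F_\Lambda$. The next result contains the main theorems of \cite{LZ}.

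\begin{theorem}\label{MSBBM}
For all $m$, $p$ and $q$, including the exceptional case, the following hold.
\begin{enumerate}[\rm(i)]
\item \textbf{(MS formula)} $\E_j\to\kappa^q\|\cdot\|_p^q$ if and only if
\begin{equation}\label{MS}
\nu_j(\{|h|\ge1\})\to1\qquad\text{and}\qquad\int_{|h|<R}\rho^{mq}\,d\nu_j\to0\quad\text{for all }R>0.
\end{equation}
\item \textbf{(BBM formula)} Let $\mu$ be a finite nonnegative measure on $\sn$. Then $\E_j\to\D^\mu$ if and only if $\nu_j(\{|h|\ge\delta\})\to0$ for all $\delta>0$ and
\begin{equation}\label{BBM}
\int_{|h|<1}g\Big(\frac h{|h|}\Big)|h|^{mq}\,d\nu_j(h)\to\int_\sn g\,d\mu\quad\text{for all }g\in\A.
\end{equation}
\end{enumerate}
\end{theorem}

Two stronger kinds of convergence need more from the kernels.

\begin{theorem}\label{mosco}
Let $p\in(1,\infty)$ and $\E_j\to\F_\Lambda$. The convergence holds in the sense of Mosco if and only if
\begin{equation}\label{diffuse}
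\lim_{R\to\infty}\limsup_{j\to\infty}\sup_{|z|\ge R}\nu_j(B(z,1))=0.
\end{equation}
\end{theorem}

For $s\in(0,m)$ and $r\in[1,\infty]$, the Besov space $B^s_{p,r}$ is normed by
\[
\|f\|_B:=\|f\|_p+\big\|\{2^{ks}\omega_k(f)\}_{k\ge0}\big\|_{\ell^r},\qquad
\omega_k(f):=\sup_{|h|\le2^{-k}}\|\Delta_h^mf\|_p.
\]
Put $\beta_{j,k}:=2^{-ksq}\nu_j(\{2^{-k-1}<|h|\le2^{-k}\})$ and $\beta_j:=\{\beta_{j,k}\}_{k\ge0}$.

\begin{theorem}\label{besov}
Let $\E_j\to\F_\Lambda$. Then $\lim_j\E_j(f)=\F_\Lambda(f)<\infty$ for every $f\in B^s_{p,r}$ if and only if
\[
\begin{cases}
\limsup_j\|\beta_j\|_{\ell^\infty}<\infty&\text{when }r\le q;\\
\limsup_j\|\beta_j\|_{\ell^{r/(r-q)}}<\infty&\text{when }q<r<\infty;\\
\lim_{K\to\infty}\limsup_j\sum_{k\ge K}\beta_{j,k}=0&\text{when }r=\infty.
\end{cases}
\]
\end{theorem}

\begin{remark}
Theorems \ref{main} and \ref{besov} extend \cite[Theorems 1.1--1.3 and 10.1]{DDGP2} from $m=1$ and two particular limits to all orders and all limits. The form of the conditions in Theorem \ref{besov}, and the separated bumps in its proof, come from that paper. For $m=1$ and $p=q=2$, Theorem \ref{main} is close to the classical convergence criterion for infinitely divisible laws \cite[Theorem 8.7]{Sato}. We do not treat $p=\infty$ or $q=\infty$, or the compactness of sequences with bounded energy.
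\end{remark}

\subsection{Proof strategies and organization of the paper}

\textit{Compactification.} In Section \ref{S2} we attach to $\rs$ a sphere at the origin and a point at infinity. Triples become finite measures on a compact space, much like the canonical measures of L\'evy--Khintchine theory. Convergence then reduces to uniqueness.

\textit{Uniqueness.} In Section \ref{S3} we show that the functions $h\mapsto\|\Delta_h^mf\|_p^p$ form a convex cone after closure. An averaging in the style of Marcinkiewicz and Zygmund places in this cone the $(p/2)$th powers of the corresponding $L^2$ quantities. If $q/p$ or $p/2$ is not an integer, differentiating that power produces a whole algebra, and the Stone--Weierstrass theorem applies. The special role of even exponents is familiar from Rudin's equimeasurability theorem \cite{Rud} and from the $L^p$ cosine transform \cite{Ney}. The latter already yields the statement about $\mu$ when $m=1$ and $p=q$. For $m=1$, the kernel away from the origin is identified in \cite{DDGP2} by a different, two-bump argument.

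\textit{Organization.} Theorems \ref{main} and \ref{MSBBM} are proved in Section \ref{S4}, Theorem \ref{mosco} in Section \ref{S5}, and Theorem \ref{besov} in Section \ref{S6}. Section \ref{S7} gives examples.

\medskip
\noindent\textbf{Notation.} We write $p'$ for the conjugate exponent and $\{\eta_\ve\}$ for a standard mollifier. The symbols $\lesssim$ and $\approx$ hide positive constants. We use the expansion
\begin{equation}\label{ck}
|e^{it}-1|^{2m}=\sum_{|k|\le m}c_ke^{ikt},\qquad c_k:=(-1)^k\binom{2m}{m+k}.
\end{equation}

\section{Preliminaries}\label{S2}

\subsection{Higher-order differences on a compact space}

Let $\X$ be $[0,\infty]\times\sn$ with $\{\infty\}\times\sn$ collapsed to one point $\infty$. This space is compact and metrizable. In polar coordinates, $\X=\Sigma\sqcup\rs\sqcup\{\infty\}$, where $\Sigma:=\{0\}\times\sn$. We write $0\xi$ for the points of $\Sigma$. The antipodal map of $\sn$ induces an involution $x\mapsto-x$ of $\X$, and ``even'' refers to this involution.

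We identify a triple $(\mu,\nu,a)$ with the finite measure on $\X$ that equals $\mu$ on $\Sigma$, $\rho^{mq}\nu$ on $\rs$, and $a\delta_\infty$ at $\infty$. For $\psi\in\T$, the function $\psi/\rho^{mq}$ extends continuously to $\X$, and its integral against $\Lambda$ is $\langle\Lambda,\psi\rangle$.

Put $D_h:=\rho(h)^{-m}\Delta_h^m$ and $D_{0\xi}:=(\xi\cdot\nabla)^m$. For $f\in L^p$, define
\[
U_f(h):=\|D_hf\|_p,\qquad U_f(0\xi):=N_\xi(f),\qquad U_f(\infty):=\kappa\|f\|_p.
\]
Then $U_f$ is even on $\X$, it is an extended seminorm in $f$ at each point, and $\F_\Lambda(f)=\int_\X U_f^q\,d\Lambda$.

For smooth $f$, one has
\begin{equation}\label{int}
\Delta_h^mf=\int_{[0,1]^m}(h\cdot\nabla)^mf\big(\cdot+(t_1+\dots+t_m)h\big)\,dt.
\end{equation}
We also use the following standard facts for $f\in L^p$, $t>0$ and $k\in\nn$ (cf.\ \cite{LZ}):
\begin{equation}\label{facts}
\|\Delta_{t\xi}^mf\|_p\le t^mN_\xi(f),\qquad
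\|\Delta_{kh}^mf\|_p\le k^m\|\Delta_h^mf\|_p,\qquad
\lim_{|h|\to\infty}\|\Delta_h^mf\|_p=\kappa\|f\|_p.
\end{equation}
The first follows from \eqref{int} by mollification. The second holds because $\Delta_{kh}^1$ is a sum of $k$ translates of $\Delta_h^1$. The third is clear for compactly supported $f$ and extends by density.

\begin{lemma}\label{U}
Let $f,f_j\in L^p$.
\begin{enumerate}[\rm(i)]
\item If $x_j\to x$ in $\X$ and $f_j\to f$ in $L^p$, then $U_f(x)\le\liminf_jU_{f_j}(x_j)$. If $x\ne\infty$, weak convergence of $f_j$ suffices.
\item $U_f$ is continuous on $\X\setminus\Sigma$. If $f\in\W$, then $U_f\in C(\X)$ and $\sup U_f\lesssim\|f\|_\W$.
\item $U_{f*\eta_\ve}\le U_f$, and $\F_\Lambda(f*\eta_\ve)\to\F_\Lambda(f)$ as $\ve\to0_+$ for every triple $\Lambda$.
\item If $f_j\to f\ne0$ in $L^p$, then $\liminf_j\inf_\X U_{f_j}>0$. In particular, $\inf_\X U_f>0$.
\end{enumerate}
\end{lemma}

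\begin{proof}
(i) For $x\ne\infty$, duality gives
\[
U_f(x)=\sup\Big\{\int f\,D_{-x}\phi:\ \phi\in\Cc(\rn),\ \|\phi\|_{p'}\le1\Big\}.
\]
By \eqref{int}, $D_{-x_j}\phi\to D_{-x}\phi$ in $L^{p'}$. Hence $\int f_jD_{-x_j}\phi\to\int fD_{-x}\phi$ whenever $f_j\to f$ weakly, and the inequality follows. Near $\infty$ we have $|U_{f_j}-U_f|\le2^m\|f_j-f\|_p$, and $U_f$ is continuous at $\infty$ by \eqref{facts}.

(ii) The first claim follows from \eqref{facts} and the continuity of translations. If $f\in\W$, then $\xi\mapsto N_\xi(f)$ is continuous and $U_f(t\xi)\le N_\xi(f)$ for $0\le t\le1$. This gives upper semicontinuity at $\Sigma$ and, with $\|\Delta_h^mf\|_p\le2^m\|f\|_p$, the bound. Lower semicontinuity is (i).

(iii) Use Young's inequality, and then (i) with Fatou's lemma.

(iv) By (i) and the compactness of $\X$, it is enough to see that $U_f$ has no zero. Clearly $U_f(\infty)>0$. If $U_f$ vanished at another point, \eqref{facts} would give $h\ne0$ with $\Delta_{kh}^mf=0$ for all $k$. Letting $k\to\infty$, we would get $f=0$.
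\end{proof}

Part (iv) is a form of \cite[Lemma 3.3]{LZ}.

\subsection{Basic lemmas on measures}

The first lemma is a known variant of Fatou's lemma (see \cite{Ser}).

\begin{lemma}\label{fatou}
Let $\Lambda_j\to\Lambda$ weakly, as finite nonnegative measures on $\X$. Let $g_j,g\ge0$ be Borel functions with $g(x)\le\liminf_jg_j(x_j)$ whenever $x_j\to x$. Then $\int g\,d\Lambda\le\liminf_j\int g_j\,d\Lambda_j$.
\end{lemma}

\begin{proof}
Let $d$ be a metric on $\X$ and put
\[
G_k(x):=\inf_{j\ge k,\ x'\in\X}\big(\min\{g_j(x'),k\}+k\,d(x,x')\big).
\]
These functions are continuous and increase with $k$. Moreover, $G_k\le g_j$ for $j\ge k$, and the hypothesis gives $\sup_kG_k\ge g$. Thus $\int G_k\,d\Lambda\le\liminf_j\int g_j\,d\Lambda_j$, and we let $k\to\infty$.
\end{proof}

\begin{lemma}\label{expand}
Let $\lambda$ be a finite signed measure on $\X$ and $\alpha>0$. Let $\mathcal G\subset C(\X)$ be a set of strictly positive functions that is stable under sums and positive multiples. If $\int G^\alpha\,d\lambda=0$ for all $G\in\mathcal G$, then, for $G_0,\dots,G_k\in\mathcal G$,
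\[
\alpha(\alpha-1)\cdots(\alpha-k+1)\int G_1\cdots G_k\,G_0^{\alpha-k}\,d\lambda=0.
\]
\end{lemma}

\begin{proof}
The function $t\mapsto\int(G_0+t_1G_1+\dots+t_kG_k)^\alpha\,d\lambda$ is smooth near $0\in\rr^k$ and vanishes when all $t_i\ge0$. Apply $\partial_{t_1}\cdots\partial_{t_k}$ at $0$.
\end{proof}

\section{The energy determines the kernel}\label{S3}

In Sections \ref{S31} and \ref{S32}, $\lambda$ is an even finite signed measure on $\X$ such that
\begin{equation}\label{null}
\int_\X U_f^q\,d\lambda=0\quad\text{for all }f\in\Cc(\rn).
\end{equation}

\subsection{A cone of test functions}\label{S31}

For $\theta\in\rn$, define
\[
H_\theta(h):=\frac{|e^{ih\cdot\theta}-1|^{2m}}{\rho(h)^{2m}},\qquad H_\theta(0\xi):=(\xi\cdot\theta)^{2m},\qquad H_\theta(\infty):=c_0.
\]
Then $0\le H_\theta\lesssim(1+|\theta|)^{2m}$. Put $H[u]:=\int H_\theta\,u(\theta)\,d\theta$ and
\[
\mathcal H:=\{H[u]:\ 0\le u\in C_{\rm c}(\rn),\ u\not\equiv0\}.
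\]
The members of $\mathcal H$ are even, strictly positive and continuous on $\X$. Continuity at $\infty$ follows from \eqref{ck} and the Riemann--Lebesgue lemma.

\begin{lemma}\label{cone}
We have $\lambda(\{\infty\})=0$. Moreover, $\int G^{q/p}\,d\lambda=0$ whenever $G$ is a finite sum of functions $H^{p/2}$ with $H\in\mathcal H$.
\end{lemma}

\begin{proof}
Fix $\chi\in\Cc(\rn)$ with $\|\chi\|_p=1$, and put $\chi_\ve:=\ve^{n/p}\chi(\ve\,\cdot)$ for $\ve\in(0,1)$.

\medskip
\textbf{Step 1: the point at infinity.}
The functions $U_{\chi_\ve}$ are uniformly bounded. They equal $\kappa$ at $\infty$ and tend to $0$ at every other point as $\ve\to0_+$. Hence \eqref{null} gives $\lambda(\{\infty\})=0$.

\medskip
\textbf{Step 2: sums.}
Let $\mathcal K$ be the closure of $\{U_f^p:f\in\Cc(\rn)\}$ in $L^{\max\{1,q/p\}}(|\lambda|)$. By \eqref{null}, $\int G^{q/p}\,d\lambda=0$ for all $G\in\mathcal K$. By Step 1, $\mathcal K$ is stable under uniformly bounded limits that hold pointwise on $\X\setminus\{\infty\}$. It is clearly stable under positive multiples.

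Let $f,g\in\Cc(\rn)$ and $x\ne\infty$. For large $|z|$, the functions $D_xf$ and $D_xg(\cdot+z)$ have disjoint supports, so
\[
U_{f+g(\cdot+z)}^p(x)=U_f^p(x)+U_g^p(x).
\]
Since $U_{f+g(\cdot+z)}\le U_f+U_g$, we obtain $U_f^p+U_g^p\in\mathcal K$. Thus $\mathcal K$ is a closed convex cone. It remains to show that $H^{p/2}\in\mathcal K$ for $H\in\mathcal H$.

\medskip
\textbf{Step 3: square functions.}
Let $f_1,\dots,f_L\in\Cc(\rn)$. The map $\omega\mapsto U^p_{\omega_1f_1+\dots+\omega_Lf_L}$ is continuous from $\mathbb S^{L-1}$ to $C(\X)$, so its average lies in $\mathcal K$. By rotation invariance, this average is a positive constant times
\begin{equation}\label{sq}
x\mapsto\Big\|\Big(\sum_{i=1}^L|D_xf_i|^2\Big)^{1/2}\Big\|_p^p\qquad(x\ne\infty).
\end{equation}
Take for the $f_i$ the real and imaginary parts of finitely many functions $\sqrt{w_l}\,\chi_\ve e_{\theta_l}$, where $w_l\ge0$ and $e_\theta(y):=e^{i\theta\cdot y}$. Their $W^{m,p}$ norms are bounded in $\ve$, so the functions \eqref{sq} are uniformly bounded. For fixed $x\ne\infty$,
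\[
\|D_x(\chi_\ve e_\theta)-\chi_\ve D_xe_\theta\|_p\to0\qquad\text{and}\qquad|D_xe_\theta|^2\equiv H_\theta(x).
\]
The limit holds because $\|\chi_\ve(\cdot+kh)-\chi_\ve\|_p\to0$ and $\|\partial^\gamma\chi_\ve\|_p\to0$ for $\gamma\ne0$. Letting $\ve\to0_+$ in \eqref{sq} therefore gives $(\sum_lw_lH_{\theta_l})^{p/2}\in\mathcal K$. Finally, the Riemann sums of $H[u]$ converge boundedly and pointwise, so $H[u]^{p/2}\in\mathcal K$.
\end{proof}

\subsection{Generic and nongeneric exponents}\label{S32}

\begin{proposition}\label{gen}
In the generic case, $\lambda=0$.
\end{proposition}

\begin{proof}
Fix $H_*\in\mathcal H$. Let $\mathcal G$ be the set of finite sums from Lemma \ref{cone}, and apply Lemma \ref{expand} with $\alpha=q/p$ and $G_0=H_*^{p/2}$.

If $q/p\notin\nn$, we find that $H_*^{q/2}\lambda$ annihilates the unital algebra generated by the functions $(H/H_*)^{p/2}$, $H\in\mathcal H$.

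If $p/2\notin\nn$, we use only $k=1$, which gives
\[
\int H^{p/2}H_*^{(q-p)/2}\,d\lambda=0\quad\text{for all }H\in\mathcal H.
\]
Now apply Lemma \ref{expand} again, to the set $\mathcal H$, the exponent $p/2$ and the measure $H_*^{(q-p)/2}\lambda$. It shows that $H_*^{q/2}\lambda$ annihilates the unital algebra generated by the functions $H/H_*$.

Both algebras separate the points of $\X/\{\pm1\}$. Indeed, suppose that all $H/H_*$ agree at $x$ and $x'$. Then $\theta\mapsto H_\theta(x)$ and $\theta\mapsto H_\theta(x')$ are positive multiples of each other, so they have the same zero set. This set is $\{\theta:h\cdot\theta\in2\pi\mathbb Z\}$ for $x=h$, is $\xi^\perp$ for $x=0\xi$, and is empty for $x=\infty$. Hence $x'=\pm x$.

By the Stone--Weierstrass theorem, the even measure $H_*^{q/2}\lambda$ annihilates all even continuous functions. It is therefore zero.
\end{proof}

\begin{proposition}\label{poly}
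Let $p\in2\nn$, $q\in p\nn$ and $d:=q/2$. Then
\begin{equation}\label{prod}
\int_\X H_{\theta_1}\cdots H_{\theta_d}\,d\lambda=0\quad\text{for all }\theta_1,\dots,\theta_d\in\rn,
\end{equation}
and $\int_\Sigma g\,d\lambda=0$ for all $g\in\A$. If $d\ge2$ or $m=1$, then also $\lambda=0$ on $\rs$.
\end{proposition}

\begin{proof}
By Lemma \ref{cone}, $\int H^d\,d\lambda=0$ for $H\in\mathcal H$. Lemma \ref{expand} with $\alpha=k=d$ gives $\int H[u_1]\cdots H[u_d]\,d\lambda=0$. Letting each $u_i$ approach a Dirac mass, we get \eqref{prod}.

As $t\to\infty$, the functions $t^{-2m}H_{t\theta}$ stay bounded, equal $H_\theta$ on $\Sigma$, and tend to $0$ off $\Sigma$. Hence the part of the integral \eqref{prod} over $\Sigma$ vanishes by itself. In particular, $\int_\Sigma(\xi\cdot\theta)^{mq}\,d\lambda=0$ for all $\theta$, and these powers span $\A$.

Put $\tau:=\rho^{-mq}\lambda|_\rs$. What remains of \eqref{prod} is
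\[
\int_\rs\prod_{i=1}^d|e^{ih\cdot\theta_i}-1|^{2m}\,d\tau(h)=0.
\]
Integrate this in $(\theta_1,\dots,\theta_d)$ against the Fourier transform of $V\in\Cc(\rr^{nd})$. The bound on $H_\theta$ justifies Fubini's theorem, and \eqref{ck} yields
\begin{equation}\label{fold}
\int_\rs\ \sum_{|k_1|,\dots,|k_d|\le m}c_{k_1}\cdots c_{k_d}\,V(k_1h,\dots,k_dh)\,d\tau(h)=0.
\end{equation}

Let $\phi\in\Cc(\rs)$ be even. If $d=m=1$, the choice $V=\phi$ gives $\int\phi\,d\tau=0$. If $d\ge2$, choose $\delta>0$ with $\supp\phi\subset\{|h|\ge\delta\}$, choose $\zeta\in\Cc(B(0,\delta/m))$ with $\zeta(0)=1$, and take
\[
V(y_1,\dots,y_d):=\phi(y_1)\,\zeta(y_2-my_1)\prod_{i=3}^d\zeta(y_i).
\]
A nonzero term in \eqref{fold} must have $k_1\ne0$ and $|h|\ge\delta/m$. It must then have $k_2=mk_1$ and $k_i=0$ for $i\ge3$. So only $k=\pm(1,m,0,\dots,0)$ contribute, and the sum equals $2c_1c_mc_0^{d-2}\phi(h)$. Again $\int\phi\,d\tau=0$. Since $\tau$ is even, $\tau=0$.
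\end{proof}

\subsection{Proof of Theorem \ref{unique}}

The implication (ii) $\Rightarrow$ (i) is trivial. If (i) holds, then $\F_\Lambda=\F_{\Lambda'}$ on $W^{m,p}$ by density and Lemma \ref{U}(ii). The equality extends to $L^p$ by Lemma \ref{U}(iii), which is (ii).

Under (i), the even part $\lambda$ of $\Lambda-\Lambda'$ satisfies \eqref{null}. Lemma \ref{cone} and Propositions \ref{gen} and \ref{poly} give \eqref{ends}. Outside the exceptional case they also show that $\nu$ and $\nu'$ have the same even part, and these properties together imply (iii). In the exceptional case, (iii) follows by integrating \eqref{prod}, with $d=1$, against $u$.

Conversely, assume (iii) and let $f\in\Cc(\rn)$. We first note that
\begin{equation}\label{inA}
\xi\mapsto N_\xi(f)^q\quad\text{belongs to }\A.
\end{equation}
Indeed, in the nongeneric cases this function is the $(q/p)$th power of the polynomial $\int((\xi\cdot\nabla)^mf)^p$. Outside the exceptional case, $h\mapsto\|\Delta_h^mf\|_p^q$ therefore belongs to $\T$, and (i) follows. In the exceptional case, $U_f^2=(2\pi)^{-n}H[|\widehat f|^2]$ by Plancherel's theorem. This is a uniform limit of functions $H[u]$ with $u\in C_{\rm c}(\rn)$, so (i) follows again.

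The last assertion of the theorem is Example \ref{counter} below. \qed

\subsection{A counterexample}

\begin{example}\label{counter}
Let $p=q=2$ and $m\ge2$. The function
\[
I(z):=\int_0^\infty|e^{it}-1|^{2m}t^{-1-z}\,dt
\]
is holomorphic in the strip $0<\operatorname{Re}z<2m$. Put $P(z):=\sum_{k=1}^mc_kk^z$. We have $|e^{it}-1|^{2m}=-2\sum_{k=1}^mc_k(1-\cos kt)$ and, for $0<\operatorname{Re}z<2$,
\[
\int_0^\infty(1-\cos t)\,t^{-1-z}\,dt=\frac{\pi}{2\,\Gamma(z+1)\sin(\pi z/2)}.
\]
By analytic continuation, $\Gamma(z+1)\sin(\pi z/2)I(z)=-\pi P(z)$ in the whole strip. In particular, $P(2)=0$.

By Dirichlet's approximation theorem, there are $t_l\to\infty$ such that $P(\cdot+it_l)\to P$ locally uniformly. Hurwitz's theorem then gives a zero $z_0=s_0+it_0$ of $P$ with $s_0\in(1,3)$ and $t_0\ne0$. For $m=2$, one can take $z_0=2+2\pi i/\log2$. Since $z_0$ is not real, $I(z_0)=0$. In polar coordinates,
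\[
\int_\rn|e^{ih\cdot\theta}-1|^{2m}|h|^{-n-z_0}\,dh=I(z_0)\int_\sn|\xi\cdot\theta|^{z_0}\,d\sigma(\xi)=0\quad\text{for all }\theta,
\]
where $\sigma$ is the surface measure. Take real parts and apply Plancherel's theorem. We find that the two radial kernels
\[
|h|^{-n-s_0}\big(1\pm\cos(t_0\log|h|)\big)\,dh
\]
have the same energy. Alternating between them gives a constant sequence of energies whose kernels do not converge. Hence the smaller class $\T$ is needed in the exceptional case.
\end{example}

\section{Pointwise and $\Gamma$-convergence}\label{S4}

From now on, $\Lambda_j$ denotes the measure $\rho^{mq}\nu_j$ on $\X$. Its mass is $M(\nu_j)$, and $\E_j(f)=\int U_f^q\,d\Lambda_j$.

\subsection{Proof of Theorem \ref{main}}

\textbf{Step 1: weakly convergent measures.}
Suppose that $\Lambda_j\to\Lambda$ weakly on $\X$. Then $\int\psi\,d\nu_j\to\langle\Lambda,\psi\rangle$ for $\psi\in\T$. By Lemma \ref{U}(ii), $\E_j\to\F_\Lambda$ pointwise on $\W$. By Lemmas \ref{U}(i) and \ref{fatou}, \eqref{liminf} holds on $L^p$ with $\F=\F_\Lambda$.

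For $f\in L^p$, pointwise convergence on $\W$ and Lemma \ref{U}(iii) give
\[
\lim_j\E_j(f*\eta_\ve)=\F_\Lambda(f*\eta_\ve)\le\F_\Lambda(f).
\]
So $f*\eta_{\ve_j}$ is a recovery sequence if $\ve_j\to0$ slowly enough. Thus (iv) holds in this situation.

Since $\rs$ is dense in $\X$, measures with densities in $\Cc(\rs)$ are weakly dense among all triples. This proves the last sentence of the theorem.

\medskip
\textbf{Step 2: the equivalences.}
Clearly (iv) implies (ii) and (iii). Assume now any one of (i), (ii), (iii); we prove both (i) and (iv).

Under (ii) or (iii), there is a sequence $f_j\to f\ne0$ with $\limsup_j\E_j(f_j)<\infty$. Since $\E_j(f_j)\ge(\inf U_{f_j})^qM(\nu_j)$, Lemma \ref{U}(iv) gives $\limsup_jM(\nu_j)<\infty$. In all three cases, then, every subsequence of $\{\Lambda_j\}$ has a weakly convergent subsequence.

Let $\Lambda$ and $\Lambda'$ be two cluster points. Under (i), they agree on $\T$. Under (ii) or (iii), Step 1 gives $\F_\Lambda=\F_{\Lambda'}$ on $\Cc(\rn)$, because both kinds of convergence pass to subsequences. By Theorem \ref{unique}, all cluster points have the same energy on $L^p$ and the same action on $\T$.

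Consequently, the limits on $\T$, the pointwise limit on $\W$ and the inequality \eqref{liminf} hold along the full sequence. Recovery sequences are then obtained as in Step 1. This proves (i) and (iv). The description of the allowed triples follows from Theorem \ref{unique}. \qed

\begin{remark}\label{cluster}
The proof shows that $\E_j\to\F_\Lambda$ if and only if $\limsup_jM(\nu_j)<\infty$ and every weak cluster point of $\{\Lambda_j\}$ has energy $\F_\Lambda$.
\end{remark}

\subsection{Proof of Theorem \ref{MSBBM}}

(i) Condition \eqref{MS} says exactly that $\Lambda_j\to\delta_\infty$ weakly, so it is sufficient. Conversely, let $(\mu',\nu',a')$ be a cluster point with energy $\kappa^q\|\cdot\|_p^q$. By \eqref{ends}, $a'=1$. Hence $\D^{\mu'}+\E^{\nu'}=0$, and Lemma \ref{U}(iv) forces $\mu'=0$ and $\nu'=0$. Thus $\delta_\infty$ is the only cluster point.

(ii) On either side of the equivalence, $\limsup_jM(\nu_j)<\infty$; on the kernel side, use $1\in\A$. The condition $\nu_j(\{|h|\ge\delta\})\to0$ for all $\delta>0$ means that every cluster point has the form $(\mu',0,0)$. Given this, \eqref{BBM} means that each such $\mu'$ agrees with $\mu$ on $\A$, because $g(h/|h|)\mathbf 1_{\{|h|<1\}}$ extends to a bounded function that is continuous near $\Sigma$. Sufficiency now follows from \eqref{inA}, Theorem \ref{unique} and Remark \ref{cluster}.

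Conversely, let $(\mu',\nu',a')$ be a cluster point with energy $\D^\mu$. By \eqref{ends}, $a'=0$ and $\mu'$ agrees with $\mu$ on $\A$. By \eqref{inA}, $\E^{\nu'}=0$ on $\Cc(\rn)$, so $\nu'=0$. \qed

\section{Mosco convergence}\label{S5}

We prove Theorem \ref{mosco}. Put $J(t):=|t|^{p-2}t$, with $J(0):=0$, and $\gamma_l:=\sum_kJ(b_k)b_{k+l}$, where $b_k:=0$ for $k\notin\{0,\dots,m\}$. Since $\sum_kb_k=0$,
\begin{equation}\label{gamma}
\gamma_0=\kappa^p\qquad\text{and}\qquad\sum_{1\le|l|\le m}\gamma_l=-\kappa^p.
\end{equation}

\subsection{Sufficiency of \eqref{diffuse}}

Let $f_j\to f$ weakly in $L^p$. By Remark \ref{cluster}, we may pass to a subsequence realizing $\liminf_j\E_j(f_j)$ and assume that $\Lambda_j\to\Lambda=(\mu,\nu,a)$ weakly. Apply Lemmas \ref{U}(i) and \ref{fatou} to $\mathbf 1_OU_{f_j}^q$, where $O$ is the open set $\Sigma\cup\{0<|h|<R\}$. This gives
\begin{equation}\label{near}
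\liminf_j\int_{|h|<R}\|\Delta_h^mf_j\|_p^q\,d\nu_j\ge\D^\mu(f)+\int_{|h|<R}\|\Delta_h^mf\|_p^q\,d\nu.
\end{equation}

Fix $\ve>0$ and $\phi\in\Cc(\rn)$ with $\|\phi\|_{p'}=1$, and put $C_j(z):=\int f_j(y+z)\phi(y)\,dy$. If a unit lattice cube $Q$ meets $\{|C_j|>\ve\}$, then $\|f_j\|_{L^p(Q+\supp\phi)}>\ve$. The sets $Q+\supp\phi$ have bounded overlap and $\{f_j\}$ is bounded in $L^p$, so the number of such cubes is bounded in $j$. Hence
\[
Z_j:=\{h:\ |C_j(lh)|>\ve\text{ for some }1\le|l|\le m\}
\]
is covered by $L$ unit balls, with $L$ independent of $j$.

For large $|h|$, the function $\kappa^{1-p}\sum_kJ(b_k)\phi(\cdot+kh)$ has norm one in $L^{p'}$. Pairing it with $\Delta_h^mf_j$, we get, for such $h$ outside $Z_j$,
\[
\|\Delta_h^mf_j\|_p\ge\kappa^{1-p}\sum_{|l|\le m}\gamma_lC_j(lh)\ge\kappa\,C_j(0)-C\ve,
\]
where $C$ depends only on $m$ and $p$. Now $C_j(0)\to\int f\phi$ and $\liminf_j\nu_j(\{|h|>R\})\ge a$. Moreover, \eqref{diffuse} gives $\limsup_j\nu_j(Z_j\cap\{|h|>R\})\to0$ as $R\to\infty$. Adding the contribution of $\{|h|>R\}$ to \eqref{near} and letting $R\to\infty$, we obtain
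\[
\liminf_j\E_j(f_j)\ge\D^\mu(f)+\E^\nu(f)+a\Big(\kappa\int f\phi-C\ve\Big)_+^q.
\]
Let $\ve\to0_+$ and take the supremum over $\phi$. This proves \eqref{liminf}.

\subsection{Necessity of \eqref{diffuse}}

Suppose that Mosco convergence holds and \eqref{diffuse} fails. Along a subsequence, $\sup_jM(\nu_j)<\infty$ and $\nu_j(B(z_j,1))\ge c>0$, with $|z_j|\to\infty$. After a diagonal extraction, for each $w\in\mathbb Q\setminus\{0\}$ the translates $\nu_j(wz_j+\cdot)$ converge vaguely on $\rn$ to a measure $\tau_w$. We have $\tau_1\ne0$, and the points $wz_j$ move away from one another and from the origin. Hence
\begin{equation}\label{mass}
0<\sum_w\tau_w(\rn)\le\sup_jM(\nu_j)<\infty.
\end{equation}

\textbf{Step 1: a first variation.}
Fix $w$ and $0\ne f\in\Cc(\rn)$, and put $g_j:=f(\cdot+wz_j)$. Then $g_j\to0$ weakly. Also, $\|D_hg_j\|_p=\|D_hf\|_p$ lies between two positive constants by Lemma \ref{U}. With $\bar p:=\min\{p,2\}>1$, we have the elementary bound
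\[
\big||A+B|^p-|A|^p-pJ(A)B\big|\lesssim|B|^p+|A|^{p-\bar p}|B|^{\bar p}\qquad(A,B\in\rr).
\]
Apply it to $A=D_hf$ and $B=tD_hg_j$. Integrate over $\rn$, raise to the power $q/p$, and integrate against $\Lambda_j$. Uniformly in $j$, as $t\to0$,
\begin{gather*}
\E_j(f+tg_j)=\E_j(f)+tqL_j+O(|t|^{\bar p}),\\
L_j:=\int\|\Delta_h^mf\|_p^{q-p}\Big(\int_\rn J(\Delta_h^mf)\,\Delta_h^mg_j\,dy\Big)d\nu_j(h).
\end{gather*}
Mosco convergence gives $\liminf_j\E_j(f+tg_j)\ge\F_\Lambda(f)=\lim_j\E_j(f)$ for both signs of $t$. Dividing by $|t|$ and letting $t\to0$, we conclude that $L_j\to0$.

\medskip
\textbf{Step 2: computing the variation.}
Put $K(z):=\int J(f(y))f(y+z)\,dy$, so that $K\in C_{\rm c}(\rn)$ and $K(0)=\|f\|_p^p$. The inner integral in $L_j$ vanishes unless $|wz_j+lh|\le\operatorname{diam}\supp f$ for some $|l|\le m$. For large $j$, this forces $l\ne0$, and $|h|$ is then so large that the translates $f(\cdot+kh)$ have disjoint supports. Therefore
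\[
L_j=(\kappa\|f\|_p)^{q-p}\sum_{1\le|l|\le m}\gamma_l\int K(wz_j+lh)\,d\nu_j(h).
\]
Letting $j\to\infty$ gives $\sum_{l\ne0}\gamma_l\int K(ly)\,d\tau_{-w/l}(y)=0$.

Replacing $f$ by $\ve^{n/p}f(\ve\,\cdot)$ replaces $K$ by $K(\ve\,\cdot)$. As $\ve\to0_+$, dominated convergence yields
\[
\sum_{1\le|l|\le m}\gamma_l\,\tau_{-w/l}(\rn)=0\quad\text{for every }w\in\mathbb Q\setminus\{0\}.
\]
Sum over $w$. By \eqref{gamma}, we get $\kappa^p\sum_w\tau_w(\rn)=0$, which contradicts \eqref{mass}. \qed

\section{Pointwise convergence on Besov spaces}\label{S6}

We prove Theorem \ref{besov}. Let $\zeta_K\in C(\X)$ take values in $[0,1]$, equal $1$ on $\Sigma\cup\{0<|h|\le2^{-K-1}\}$, and vanish for $|h|\ge2^{-K}$. By Lemma \ref{U}(ii), $(1-\zeta_K)U_f^q\in C(\X)$ for every $f\in L^p$.

\medskip
\textbf{Step 1: sufficiency.}
For $f\in B^s_{p,r}$,
\[
\int\zeta_KU_f^q\,d\Lambda_j\le\sum_{k\ge K}\beta_{j,k}\big(2^{ks}\omega_k(f)\big)^q.
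\]
In each of the three cases, H\"older's inequality shows that the upper limit in $j$ of the right side tends to $0$ as $K\to\infty$. Along any subsequence with $\Lambda_j\to\Lambda'$, the remaining part of the energy tends to $\int(1-\zeta_K)U_f^q\,d\Lambda'$. This number is finite and at most $\F_{\Lambda'}(f)=\F_\Lambda(f)$. Hence $\limsup_j\E_j(f)$ is finite and at most $\F_\Lambda(f)$. The opposite inequality is \eqref{liminf}.

\medskip
\textbf{Step 2: test functions.}
Fix $0\ne\chi\in\Cc(B(0,1))$ and $y_k:=(4(m+1)k,0,\dots,0)$. For a nonnegative sequence $v\in\ell^r$, put
\[
f_v:=\sum_{k\ge0}v_k2^{-ks}2^{kn/p}\chi\big(2^k(\cdot-y_k)\big).
\]
For $|h|\le1$, the differences of the summands have disjoint supports. Since $\|\Delta_h^m\chi\|_p\approx\rho(h)^m$ by Lemma \ref{U},
\[
\|\Delta_h^mf_v\|_p^p\approx\sum_k\big(v_k2^{-ks}\rho(2^kh)^m\big)^p.
\]
Thus $2^{ls}\omega_l(f_v)\lesssim\sum_kv_k2^{(l-k)s}\min\{1,2^{(k-l)m}\}$. As $0<s<m$, Young's inequality gives $\|f_v\|_B\lesssim\|v\|_{\ell^r}$. Keeping a single term of the sum gives
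\begin{equation}\label{low}
\|\Delta_h^mf_v\|_p\gtrsim v_k2^{-ks}\quad\text{for }2^{-k-1}<|h|\le2^{-k}.
\end{equation}

\textbf{Step 3: necessity for $r<\infty$.}
The sets $\{f\in B^s_{p,r}:\sup_{j\ge N}\E_j(f)\le N\}$, $N\in\nn$, cover $B^s_{p,r}$, and they are closed by Fatou's lemma. By Baire's theorem, one of them contains a ball. Since $\E_j$ is $q$-homogeneous and $\E_j(f-g)\le2^q(\E_j(f)+\E_j(g))$, we obtain $\E_j(f)\lesssim\|f\|_B^q$ uniformly in $j\ge N$. By Step 2,
\[
\sum_k\beta_{j,k}v_k^q\lesssim\|v\|_{\ell^r}^q\quad\text{for all }j\ge N.
\]
Take unit vectors if $r\le q$, and use duality in $\ell^{r/q}$ if $r>q$.

\medskip
\textbf{Step 4: necessity for $r=\infty$.}
Suppose that the condition fails. Then there are $c>0$ and a subsequence along which $\liminf_j\sum_{k>K}\beta_{j,k}\ge c$ for every $K$. By Remark \ref{cluster}, we may also assume that $\Lambda_j\to\Lambda$ weakly.

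Let $f:=f_v$ with $v\equiv1$. By \eqref{low} and \eqref{facts}, $N_\xi(f)=\infty$ for every $\xi$. So $\F_\Lambda(f)<\infty$ forces $\Lambda(\Sigma)=0$. Since $\E_j(f)\to\F_\Lambda(f)$ and $(1-\zeta_K)U_f^q$ is continuous, \eqref{low} gives
\[
c\lesssim\lim_j\int\zeta_KU_f^q\,d\Lambda_j=\int\zeta_KU_f^q\,d\Lambda.
\]
The right side tends to $0$ as $K\to\infty$, a contradiction. \qed

\section{Examples}\label{S7}

\begin{example}[BBM formula]
Let $n=2$ and $N\in\nn$, and let $\vartheta$ be the polar angle of $h$. Consider
\[
d\nu_j=A_j\big(1+(-1)^j\cos2N\vartheta\big)\mathbf 1_{\{|h|<1/j\}}\,dh,
\]
with $A_j$ chosen so that $M(\nu_j)=1$. Condition \eqref{LZ} holds for all exponents, and the angular measures alternate between $(1\pm\cos2N\vartheta)\,d\vartheta/2\pi$. In the generic case, the energies do not converge, by Theorem \ref{main}. Otherwise, $\A$ consists of the trigonometric polynomials with even frequencies at most $mq$. The energies then converge exactly when $2N>mq$, and the limit is isotropic. For $m=1$ and $N=3$, for instance, the full sequence converges when $(p,q)=(2,4)$ or $(4,4)$, but not when $(p,q)=(3,3)$ or $(4,2)$.
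\end{example}

\begin{example}[MS formula]
Let $p>1$, and let $\nu_j$ be the uniform probability measure on $B(z_j,1)$, where $|z_j|\to\infty$. Then \eqref{MS} holds and \eqref{diffuse} fails. So the MS formula holds pointwise and in the $\Gamma$-sense, but not in the sense of Mosco.

In contrast, \eqref{diffuse} is automatic in the BBM formula, because no mass escapes to infinity. It is also automatic for radial kernels with bounded $M(\nu_j)$ when $n\ge2$, because $B(z,1)$ has arbitrarily many disjoint rotated copies as $|z|\to\infty$.
\end{example}

\end{document}
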